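# A short proof of scattering below the energy space for the defocusing NLS on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colliander, Holmer, Visan and Zhang proved that, for integers $k\ge3$, the equation $iu_t+u_{xx}=|u|^{2k}u$ is globally well-posed and scatters in $H^s(\mathbb R)$ for $s>\frac{8k-16}{9k-14}$. We give a short proof that uses neither the $I$-method nor multilinear frequency analysis. We subtract one free wave from the solution and apply the bilinear virial identity to the solution and that free wave. The proof covers the larger range $s>\frac{6k-12}{7k-10}$.

## 1. Introduction

Fix an integer $k\ge3$ and consider

$$
iu_t+u_{xx}=F(u):=|u|^{2k}u,\qquad u(0)=u_0,\qquad (t,x)\in\mathbb R\times\mathbb R. \tag{1}
$$

Write $S(t)=e^{it\partial_x^2}$. The scaling-critical Sobolev index is $s_c=\frac12-\frac1k$.

### Previous results

Nakanishi [N] proved scattering in $H^1$. Colliander, Holmer, Visan and Zhang [CHVZ, Theorem 1.1] proved global well-posedness and scattering in $H^s$ for

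$$
s>s_k:=\frac{8k-16}{9k-14}.
$$

They combined a four-particle interaction Morawetz inequality with the $I$-method, following the scheme of [CKSTT]. To my knowledge, this is the best known range for arbitrary data, and theirs is the only proof for (1) below $H^1$.

Planchon and Vega [PV] and Colliander, Grillakis and Tzirakis [CGT] later found two-particle Morawetz estimates in low dimensions. These give short proofs of scattering in $H^1$. The result of [CGT] below $H^1$, which is on $\mathbb R^2$, still uses the $I$-method.

Recently Su and Zhao [SZ] reached all subcritical regularities for the cubic equation on $\mathbb R^3$, and Wang [W] did so for odd powers at least five on $\mathbb R^2$. See also [MMSZ] for dimensions $d\ge3$. These results do not cover (1). The proofs in [SZ, W] use frequency-truncated energies and interaction estimates at many frequency scales.

### The result

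Put

$$
\sigma_k:=\frac{6k-12}{7k-10}=\frac{6s_c}{1+5s_c}.
$$

**Theorem.** *Let $k\ge3$ be an integer and let $s>\sigma_k$.*

**(a)** *For every $u_0\in H^s(\mathbb R)$, problem (1) has a unique solution $u\in C(\mathbb R;H^s)$. For every $T>0$, the map $u_0\mapsto u$ is Lipschitz from bounded subsets of $H^s$ to $C([-T,T];H^s)$.*

**(b)** *If $\|u_0\|_{H^s}\le R$, then*

$$
\int_{\mathbb R}\|u(t)\|_{L^\infty}^{2k}\,dt+\sup_t\|u(t)\|_{H^s}+\sup_t\|u(t)-S(t)u_0\|_{H^1}\le C(k,s,R).
$$

**(c)** *There exist $u_\pm\in H^s$ such that $\|u(t)-S(t)u_\pm\|_{H^s}\to0$ as $t\to\pm\infty$.*

Since $1-\sigma_k=\frac{k+2}{7k-10}$ and $1-s_k=\frac{k+2}{9k-14}$, we have $\frac12<\sigma_k<s_k$ for every $k\ge3$. The theorem therefore contains [CHVZ, Theorem 1.1]. For $k=3$ the threshold drops from $8/13$ to $6/11$, and its limit as $k\to\infty$ drops from $8/9$ to $6/7$.

### What is new

The main contribution is the proof. The larger range of $s$ and the $H^1$ bound in (b) are by-products.

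Let $w$ be the free evolution of the high frequencies of $u_0$, and let $v=u-w$. We control

$$
\mathcal E=\int|v_x|^2+\tfrac1{k+1}|u|^{2k+2}\,dx .
$$

Its time derivative is the single term $-2\operatorname{Im}\int F(u)_x\,\bar w_x\,dx$. The key observation is that the bilinear virial identity holds for the pair $(u,w)$ with *no error terms*, because both functions satisfy exact local conservation laws. It shows that $(u\bar w)_x$ is small in $L^2_{t,x}$ on time intervals of any length. A pointwise inequality and Cauchy–Schwarz then bound the total change of $\mathcal E$.

This removes the following parts of the proof in [CHVZ]:

- the operator $I$ and the dyadic decomposition of the solution;
- the Coifman–Meyer theorem and the eight-case analysis of the energy increment;
- the four-particle estimate on $\mathbb R^4$;
- all Strichartz estimates for the nonlinear solution, and all subdivisions of the time axis.

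Only one continuity argument is needed, in place of three. We quote three classical estimates for the free equation and the standard product rule in $H^s$. The virial estimate is proved in full.

### Sources of the ideas

Splitting the data into high and low frequencies is due to Bourgain [B]. Energy estimates for a solution minus a free wave, with the time derivative moved onto the free wave, are used in the random data theory [KMV, DLM, SSW]. The virial identity is that of Planchon and Vega [PV], who state it for two solutions of the same equation; see also [CGT]. Frequency-localized bounds for products of a solution and a free wave appear in [W]. Coupling an energy bound to a Morawetz bound after rescaling comes from [CKSTT].

## 2. Standard tools

We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb R_x)$. The Fourier transform is unitary and $\|f\|_{\dot H^\theta}=\||\xi|^\theta\hat f\|_2$, normalized so that $\|f\|_{\dot H^1}=\|f_x\|_2$. Implicit constants depend only on $k$ and on the Sobolev or Lebesgue exponents involved.

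**Free waves.** We use the Strichartz, maximal function and local smoothing estimates on $\mathbb R\times\mathbb R$, all of which can be found in [KPV]:

$$
\|S(t)f\|_{L^4_tL^\infty_x}\lesssim\|f\|_2,\qquad
\|S(t)f\|_{L^4_xL^\infty_t}\lesssim\|f\|_{\dot H^{1/4}},\qquad
\|\partial_xS(t)f\|_{L^\infty_xL^2_t}\lesssim\|f\|_{\dot H^{1/2}}. \tag{2}
$$

**An elementary inequality.** Let $1\le q<\infty$ and $h\in H^1\cap L^q$. Integrating $\partial_x|h|^{(q+2)/2}$ and applying Cauchy–Schwarz gives

$$
\|h\|_\infty^{q+2}\lesssim\|h\|_q^q\,\|h_x\|_2^2. \tag{3}
$$

**Local theory.** Let $s>\frac12$, so that $H^s\subset L^\infty$. The product rule [T, Lemma A.8] states that

$$
\|fg\|_{H^s}\lesssim\|f\|_\infty\|g\|_{H^s}+\|f\|_{H^s}\|g\|_\infty .
$$

It shows that $F$ is Lipschitz on bounded subsets of $H^s$ and that

$$
\|F(u)\|_{H^s}\lesssim\|u\|_\infty^{2k}\|u\|_{H^s}. \tag{4}
$$

Picard iteration in Duhamel's formula

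$$
u(t)=S(t)u_0-i\int_0^tS(t-\tau)F(u(\tau))\,d\tau
$$

therefore gives a local solution in $C_tH^s$, which continues as long as its norm stays bounded. By Gronwall's inequality,

$$
\|u(t)\|_{H^s}\le\|u_0\|_{H^s}\exp\Big(C\Big|\int_0^t\|u(\tau)\|_\infty^{2k}\,d\tau\Big|\Big). \tag{5}
$$

Likewise, two solutions bounded by $B$ in $H^s$ between times $0$ and $t$ satisfy

$$
\|u(t)-\tilde u(t)\|_{H^s}\le e^{C(B)|t|}\,\|u(0)-\tilde u(0)\|_{H^s}. \tag{6}
$$

Call a function *smooth* if it lies in $C^1(\mathbb R;H^m)$ for every $m$. Data in $H^\infty=\bigcap_mH^m$ give global smooth solutions. Indeed, the mass $\int|u|^2$ and the energy $\int|u_x|^2+\frac1{k+1}|u|^{2k+2}$ are conserved and bound $\|u(t)\|_\infty$, so (5) prevents blow-up in every $H^m$.

## 3. The bilinear virial estimate

Write $[f]:=\|f\|_{\dot H^{1/2}}+\|f\|_\infty$.

**Lemma.** *Let $a,b\ge0$, and let $f,g$ be smooth solutions of $if_t+f_{xx}=aF(f)$ and $ig_t+g_{xx}=bF(g)$. Then for every $T>0$,*

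$$
\int_0^T\!\!\int_{\mathbb R}|(f\bar g)_x|^2+\big(a|f|^{2k}+b|g|^{2k}\big)|fg|^2\,dx\,dt
\lesssim\sup_{0\le t\le T}\Big(\|f\|_2^2\,[g]^2+\|g\|_2^2\,[f]^2\Big).
$$

**Proof.** Define

$$
\rho_f=|f|^2,\qquad j_f=2\operatorname{Im}(\bar ff_x),\qquad
\Pi_f=4|f_x|^2-\partial_x^2\rho_f+\tfrac{2k}{k+1}\,a\,\rho_f^{k+1},
$$

and similarly for $g$, with $b$ in place of $a$. The equation gives the local conservation laws

$$
\partial_t\rho_f=-\partial_xj_f,\qquad
\partial_tj_f=2\operatorname{Re}(\bar ff_{xxx}-\bar f_xf_{xx})-2a\rho_f\,\partial_x(\rho_f^k)=-\partial_x\Pi_f .
$$

These densities and all their $x$-derivatives are integrable in $x$, which justifies the computation that follows. Set

$$
A(t)=\iint_{x>y}\big(j_f(x)\rho_g(y)-\rho_f(x)j_g(y)\big)\,dx\,dy .
$$

Differentiating in $t$ and integrating each spatial derivative up to the diagonal gives

$$
A'=\int\Pi_f\rho_g+\rho_f\Pi_g-2j_fj_g\,dx .
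$$

Since $2\bar ff_x=\partial_x\rho_f+ij_f$, and likewise for $g$, we have

$$
4|(f\bar g)_x|^2=4|f_x|^2\rho_g+4\rho_f|g_x|^2+2\,\partial_x\rho_f\,\partial_x\rho_g-2j_fj_g .
$$

One integration by parts therefore yields

$$
A'=\int4|(f\bar g)_x|^2+\tfrac{2k}{k+1}\big(a|f|^{2k}+b|g|^{2k}\big)|fg|^2\,dx. \tag{7}
$$

It remains to bound $A$. Its first term is $\int\phi\,j_f\,dx$, where $\phi(x)=\int_{-\infty}^x\rho_g$. With $m=\|g\|_2^2$ and $\ell=\|g\|_\infty^2$,

$$
|(\phi f)(x+h)-(\phi f)(x)|\le m\,|f(x+h)-f(x)|+\min(m,\ell|h|)\,|f(x)| .
$$

By Plancherel, $\|\psi\|_{\dot H^{1/2}}^2=c\iint|\psi(x+h)-\psi(x)|^2h^{-2}\,dx\,dh$. Since $\int\min(m,\ell|h|)^2h^{-2}\,dh=4m\ell$, it follows that

$$
\|\phi f\|_{\dot H^{1/2}}\lesssim m\|f\|_{\dot H^{1/2}}+\sqrt{m\ell}\,\|f\|_2 .
$$

Hence

$$
\Big|\int\phi\,j_f\,dx\Big|\le2\|\phi f\|_{\dot H^{1/2}}\|f\|_{\dot H^{1/2}}
\lesssim m\|f\|_{\dot H^{1/2}}^2+\ell\|f\|_2^2
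\le\|g\|_2^2[f]^2+\|f\|_2^2[g]^2 .
$$

The second term of $A$ obeys the same bound, by exchanging $f$ and $g$ and taking $\phi(y)=\int_y^\infty\rho_f$. Now integrate (7) over $[0,T]$. ∎

## 4. The a priori bound

**Proposition.** *Let $\frac12<r<1$. There is $K=K(k,r)\ge1$ with the following property. Let $L\ge1$ and $N=KL^5$, and let $u$ be a smooth solution of (1) with*

$$
\|u_0\|_2\le L,\qquad\|u_0\|_{2k+2}\le1,\qquad\|u_0\|_{\dot H^r}\le N^{r-1}. \tag{8}
$$

*Then*

$$
\int_{\mathbb R}\|u(t)\|_\infty^{2k}\,dt\lesssim L^5
\qquad\text{and}\qquad
\sup_t\|\partial_x(u(t)-S(t)u_0)\|_2\le3 .
$$

**Proof.** Implicit constants below do not depend on $K$, $L$ or $T$. Since $\overline{u(-t)}$ satisfies the same hypotheses, it suffices to consider $t\ge0$. Define

$$
\hat w_0=\mathbf 1_{|\xi|>N}\,\hat u_0,\qquad w=S(t)w_0,\qquad v=u-w,\qquad
\mathcal E(t)=\int|v_x|^2+\tfrac1{k+1}|u|^{2k+2}\,dx .
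$$

Both $v$ and $w$ are smooth. By (8), for all $t$,

$$
\|w(t)\|_{\dot H^\theta}\le N^{\theta-1}\quad(0\le\theta\le r),\qquad
\|w(t)\|_\infty\lesssim\|\hat w_0\|_1\lesssim N^{-1/2}. \tag{9}
$$

The last inequality uses Cauchy–Schwarz and $r>\frac12$. Also $\|v_x(0)\|_2\le N^{1-r}\|u_0\|_{\dot H^r}\le1$, so $\mathcal E(0)\le\frac54$.

Suppose that $\mathcal E\le2$ on $[0,T]$. We show that then $\mathcal E\le\frac32$ on $[0,T]$, provided $K$ is large. In Steps 1–4, all time integrals are over $[0,T]$.

**Step 1: bounds at a fixed time.** Mass conservation, (9) and $\mathcal E\le2$ give

$$
\|v\|_2\lesssim L,\qquad \|v\|_{2k+2}+\|v_x\|_2\lesssim1 .
$$

Thus $\|v\|_\infty\lesssim1$ by (3) with $q=2k+2$, and $\|v\|_{\dot H^{1/2}}^2\le\|v\|_2\|v_x\|_2\lesssim L$. Together with (9), this gives

$$
\|u\|_\infty\lesssim1,\qquad \|u\|_2^2\le L^2,\qquad[u]^2\lesssim L,\qquad\|w\|_2^2\le N^{-2},\qquad[w]^2\lesssim N^{-1}. \tag{10}
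$$

**Step 2: the virial estimate for $(u,u)$.** Let $\rho=|u|^2$. The Lemma with $f=g=u$ and $a=b=1$ gives

$$
\iint\rho_x^2+\rho^{k+2}\,dx\,dt\lesssim L^3 .
$$

Applying (3) to $\rho$ with $q=1$ and with $q=k+2$ gives, respectively,

$$
\|u\|_\infty^6\lesssim L^2\int\rho_x^2\,dx,\qquad
\|u\|_\infty^{k+4}\lesssim\int\rho_x^2+\rho^{k+2}\,dx .
$$

Therefore

$$
\int\|u\|_\infty^6\,dt\lesssim L^5,\qquad\int\|u\|_\infty^{k+4}\,dt\lesssim L^3. \tag{11}
$$

Since $k\ge3$, we have $4k-5\ge k+4$. As $\|u\|_\infty+\|v_x\|_2\lesssim1$, it follows that

$$
X:=\iint|u|^{4k-5}|v_x|^2\,dx\,dt\lesssim L^3. \tag{12}
$$

**Step 3: the virial estimate for $(u,w)$.** We claim that

$$
Y:=\iint|u|^5|w_x|^2\,dx\,dt\lesssim\frac{L^2}{N}. \tag{13}
$$

Start from the identity

$$
u\bar w_x=(u\bar w)_x-v_x\bar w-w_x\bar w .
$$

Where $|u|\ge2|w|$, the last term has modulus at most $\frac12|u||w_x|$, so

$$
|u||w_x|\le2|(u\bar w)_x|+2|w||v_x| .
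$$

Elsewhere $|u|^4\le16|w|^4$. Since $|u|\lesssim1$, at every point we have

$$
|u|^5|w_x|^2\lesssim|(u\bar w)_x|^2+|u|^3|w|^2|v_x|^2+|w|^4|w_x|^2 .
$$

For the first term, apply the Lemma with $(f,g)=(u,w)$ and $(a,b)=(1,0)$, and use (10). For the other two, use Hölder's inequality with (2), (9) and (11):

$$
\begin{aligned}
\iint|(u\bar w)_x|^2\,dx\,dt&\lesssim L^2N^{-1}+LN^{-2},\\
\iint|u|^3|w|^2|v_x|^2\,dx\,dt&\le2\,\|u\|_{L^6_tL^\infty_x}^3\|w\|_{L^4_tL^\infty_x}^2\lesssim L^{5/2}N^{-2},\\
\iint|w|^4|w_x|^2\,dx\,dt&\le\|w\|_{L^4_xL^\infty_t}^4\|w_x\|_{L^\infty_xL^2_t}^2\lesssim N^{-4}.
\end{aligned}
$$

Since $N\ge L\ge1$, this proves (13).

**Step 4: the energy.** We have $iv_t=-v_{xx}+F(u)$ and $w_t=iw_{xx}$. Hence

$$
\begin{aligned}
\mathcal E'&=2\operatorname{Re}\int\big(-v_{xx}+F(u)\big)\bar v_t\,dx+2\operatorname{Re}\int F(u)\,\bar w_t\,dx\\
&=-2\operatorname{Im}\int F(u)_x\,\bar w_x\,dx,
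\end{aligned}
$$

because the first integrand equals $i|v_t|^2$. Now $|F(u)_x|\lesssim|u|^{2k}(|v_x|+|w_x|)$ and $|u|^{2k}\lesssim|u|^5$. By Cauchy–Schwarz, (12) and (13),

$$
\int_0^T|\mathcal E'|\,dt\lesssim\sqrt{XY}+Y\lesssim\Big(\frac{L^5}{N}\Big)^{1/2}+\frac{L^2}{N}\lesssim K^{-1/2}.
$$

Fix $K=K(k,r)$ so large that the left side is at most $\frac14$. Then $\mathcal E\le\frac32$ on $[0,T]$, as claimed.

**Conclusion.** Since $\mathcal E$ is continuous, it never reaches $2$. Thus (10) and (11) hold for every $T$. As $2k\ge6$, they give $\int_0^\infty\|u\|_\infty^{2k}\,dt\lesssim L^5$. Finally,

$$
u(t)-S(t)u_0=v(t)-S(t)v(0),
$$

and the $x$-derivative of the right side has $L^2$ norm at most $\sqrt2+1\le3$. ∎

## 5. Proof of the Theorem

Fix $r\le s$ with $\sigma_k<r<1$. Recall that $\sigma_k>\frac12$. Let $\|u_0\|_{H^s}\le R$, where we may assume $R\ge1$.

**Smooth data.** Suppose first that $u_0\in H^\infty$. For $\lambda\ge1$, the function

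$$
u^\lambda(t,x)=\lambda^{-1/k}u(\lambda^{-2}t,\lambda^{-1}x)
$$

is a smooth solution of (1). Put $L=R\lambda^{s_c}$ and $N=KL^5$. Then

$$
\|u^\lambda(0)\|_2\le L,\qquad
\|u^\lambda(0)\|_{2k+2}\lesssim R\,\lambda^{\frac1{2k+2}-\frac1k},
$$

$$
N^{1-r}\|u^\lambda(0)\|_{\dot H^r}\le N^{1-r}R\,\lambda^{s_c-r}=K^{1-r}R^{6-5r}\,\lambda^{6s_c-(1+5s_c)r}.
$$

The exponent $\frac1{2k+2}-\frac1k$ is negative. So is $6s_c-(1+5s_c)r$, precisely because $r>\sigma_k$. Hence $u^\lambda$ satisfies (8) for some $\lambda=\lambda(k,r,R)$.

Apply the Proposition to $u^\lambda$ and undo the scaling. This gives

$$
\int_{\mathbb R}\|u\|_\infty^{2k}\,dt\lesssim L^5,\qquad
\sup_t\|\partial_x(u(t)-S(t)u_0)\|_2\le3\lambda^{1-s_c}.
$$

Together with (5) and mass conservation, this proves (b) for smooth data.

**General data.** Let $u_n$ be the smooth solution whose datum has Fourier transform $\mathbf 1_{|\xi|\le n}\hat u_0$. These solutions satisfy (b) uniformly in $n$. By (6), they form a Cauchy sequence in $C([-T,T];H^s)$ for every $T$. Their limit $u\in C(\mathbb R;H^s)$ solves (1).

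The first two bounds in (b) pass to the limit because $H^s\subset L^\infty$. The third does so by weak lower semicontinuity of the $H^1$ norm. Uniqueness follows from (6), and Lipschitz dependence from (6) and (b). This proves (a) and (b).

**Scattering.** By (4) and (b), $F(u)\in L^1(\mathbb R;H^s)$. Define

$$
u_\pm=u_0-i\int_0^{\pm\infty}S(-\tau)F(u(\tau))\,d\tau\in H^s .
$$

Duhamel's formula gives

$$
\|u(t)-S(t)u_\pm\|_{H^s}\le\Big|\int_t^{\pm\infty}\|F(u(\tau))\|_{H^s}\,d\tau\Big|\longrightarrow0
\qquad(t\to\pm\infty).
$$

This proves (c). ∎

## 6. Two remarks

**The source of the improved threshold.** If we use only the first bound in (11), then (12) becomes $X\lesssim L^5$, and the proof works with $N=KL^7$. The resulting threshold is $\frac{8s_c}{1+7s_c}=s_k$, exactly that of [CHVZ]. The improvement to $\sigma_k$ comes from keeping the nonlinear term in (7).

**Wave operators.** For completeness, we recall the standard argument that every $u_+\in H^s$ occurs in (c). The case of $u_-$ is symmetric.

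By (2) and Sobolev embedding, $\|S(t)f\|_{L^{2k}_tL^\infty_x}\lesssim\|f\|_{H^s}$. Let $R=1+\|u_+\|_{H^s}$ and $0<\delta<1$. Choose $T$ so that $\|S(t)u_+\|_{L^{2k}([T,\infty);L^\infty)}\le\delta$. Consider the set of $u\in C([T,\infty);H^s)$ with

$$
\|u\|_{L^\infty_tH^s}\le2R,\qquad\|u\|_{L^{2k}_tL^\infty_x}\le2\delta,
$$

with the metric $d$ given by the sum of these two norms. On this set the product rule gives

$$
\|F(u)\|_{L^1_tH^s}\lesssim\delta^{2k}R,\qquad
\|F(u)-F(\tilde u)\|_{L^1_tH^s}\lesssim\delta^{2k-1}R\,d(u,\tilde u).
$$

By Minkowski's inequality, the map

$$
u\mapsto S(t)u_++i\int_t^\infty S(t-\tau)F(u(\tau))\,d\tau
$$

is a contraction of this set when $\delta$ is small. Its fixed point solves the equation and scatters to $u_+$. By (a), it extends to all times.
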